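\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.} }
\numberwithin{equation}{section}

\begin{document}

\title[Spectrum of hypersurfaces in Cartan--Hadamard manifolds]{Isoperimetric control of the spectrum of a hypersurface without a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Laplace eigenvalue of a hypersurface bounding a domain in an arbitrary Cartan--Hadamard manifold is bounded in terms of the volume and the isoperimetric ratio of the domain alone. The bound is sharp up to a logarithmic factor, simultaneously in the index and in the isoperimetric ratio. In particular, Chavel's inequality extends to the whole spectrum with optimal exponents, whereas the Euclidean inequality of Colbois, El Soufi and Girouard fails in this setting. This answers a question of these authors.
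\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain with smooth boundary $\Sigma$ in a Riemannian manifold $M$ of dimension $n+1\ge3$, and let
$$0=\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\cdots\nearrow\infty$$
be the spectrum of the Laplace--Beltrami operator of $\Sigma$. The area $|\Sigma|$ does not suffice to bound these numbers, even when $M$ is Euclidean \cite{CDE}. The situation changes if one also knows the enclosed volume $|\Omega|$, or equivalently the isoperimetric ratio
$$I=I(\Omega)=\frac{|\Sigma|}{|\Omega|^{n/(n+1)}}.$$
Suppose that $M$ is a Cartan--Hadamard manifold, that is, complete, simply connected and of nonpositive sectional curvature. Extending a Euclidean result of Reilly \cite{Re}, Chavel \cite{Ch} proved in 1978 that
\begin{equation}\label{chavel}
\lambda_2(\Sigma)|\Sigma|^{2/n}\le\frac{n}{(n+1)^2}\,I^{2+2/n}.
\end{equation}
His test functions are normal coordinates at a center of mass. This method requires no lower bound on the curvature, but it reaches only the first few eigenvalues; see \cite{CGao,CGui} for recent applications of it.

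\medskip
The higher eigenvalues were treated by Colbois, El Soufi and Girouard. Under the additional assumption $\mathrm{Ric}\ge-na^2$, they obtained \cite[Corollary 1.1]{CEG}
\begin{equation}\label{ceg}
\lambda_k(\Sigma)\le A_nIa^2+B_nI^{1+2/n}\Big(\frac{k}{|\Sigma|}\Big)^{2/n}.
\end{equation}
Since no curvature appears in \eqref{chavel}, they asked whether the first term of \eqref{ceg} is needed. Behind this lies a more basic question: does the isoperimetric ratio by itself control the spectrum in nonpositive curvature, and at what rate?

The constructions of test functions due to Korevaar \cite{Kor}, Grigor'yan, Netrusov and Yau \cite{GNY}, and Colbois and Maerten \cite{CM} do not answer this. They depend on the number of balls needed to cover a ball of larger radius, which is not bounded on the class of Cartan--Hadamard manifolds. Kokarev \cite{Kok} has estimated all eigenvalues under an upper curvature bound, but for closed manifolds and minimal submanifolds, where volume monotonicity controls this number. An arbitrary hypersurface has no such monotonicity.

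\medskip
Our main result removes the lower curvature bound altogether.

\begin{thm}\label{main}
Let $M$ be any Cartan--Hadamard manifold of dimension $n+1\ge3$. For every bounded domain $\Omega\subset M$ with smooth boundary $\Sigma$ and every $k\ge2$,
\begin{equation}\label{maineq}
\lambda_k(\Sigma)\,|\Omega|^{\frac2{n+1}}\le C_n\Big(I^2\log^2k+k^{2/n}\log^2(2+I)\Big),
\end{equation}
where $C_n$ depends only on $n$.
\end{thm}

In the form of \eqref{ceg}, this reads
$$\lambda_k(\Sigma)\le C_n\Big(\frac{|\Sigma|}{|\Omega|}\Big)^2\log^2k+C_n\,I^{2/n}\log^2(2+I)\Big(\frac k{|\Sigma|}\Big)^{2/n}.$$
Up to logarithms, the curvature term has been replaced by Chavel's bound for $\lambda_2$, and the power of $I$ in the second term has dropped from $1+2/n$ to $2/n$. Some dependence on $I$ must remain in that term, by an example of P\'etiard \cite{Pe}.

By Croke's isoperimetric inequality \cite{Cr}, $I$ is bounded below by a positive constant depending on $n$. Theorem \ref{main} therefore extends \eqref{chavel} to all eigenvalues.

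\begin{cor}\label{corchavel}
Under the same assumptions,
$$\lambda_k(\Sigma)|\Sigma|^{2/n}\le C_n\,I^{2+2/n}\,k^{2/n}.$$
\end{cor}

The exponent of $k$ is that of Weyl's law. The next theorem shows that the exponent of $I$ cannot be lowered either, and that both terms of \eqref{maineq} are needed.

\begin{thm}\label{sharp}
For each $n\ge2$ there are constants $c_n,T_n>0$ and a Cartan--Hadamard manifold $M$ of dimension $n+1$, with sectional curvature in $[-1,0]$, having the following property. For all $T\ge T_n$ and $k\ge2$, some bounded domain $\Omega\subset M$ with smooth connected boundary satisfies
$$I(\Omega)\le T\qquad\text{and}\qquad\lambda_k(\Sigma)\,|\Omega|^{\frac2{n+1}}\ge c_n\big(T^2+k^{2/n}\big).$$
\end{thm}

The upper and lower bounds differ by a factor of order at most $\log^2\min(k,2+T)$. We do not know whether the factor $\log^2k$ in \eqref{maineq} can be removed. The two theorems are nevertheless precise enough to settle the question of \cite{CEG} and to locate the indices for which the curvature term matters.

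\begin{cor}\label{corq}
The first term of \eqref{ceg} cannot be omitted in any dimension $n\ge2$, even for $k=2$ and with $B_n$ allowed to depend on $M$. For a suitable $B_n$, it can be omitted whenever $k\ge I^{n/2}\log^n(2+I)$. The exponent $n/2$ is optimal.
\end{cor}

The proof of Theorem \ref{main} has two parts. In Section \ref{general} we show that any measure on $\Sigma$ which gives little mass to ambient balls yields eigenvalue bounds, with no covering hypothesis. In Section \ref{spread} we show that every boundary carries such measures. The main point there is that, around a typical point of $\Omega$ and below the scale $|\Omega|/|\Sigma|$, any large excess of volume over the Euclidean value must grow very fast with the radius. The results above are deduced in Section \ref{proofs}, and a separation lemma is proved in Section \ref{seplemma}.

\section{Eigenvalue bounds: a general criterion}\label{general}

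From now on $M$ is a Cartan--Hadamard manifold of dimension $m=n+1$. The letters $c$ and $C$ denote positive constants which depend only on $n$ and may change from line to line. Balls are open, $X^r=\{x:d(x,X)<r\}$, and $\mu$ is the measure on $M$ defined by $\mu(X)=|X\cap\Sigma|$. A set is $r$-separated if its distinct points are at distance at least $r$. We use three standard comparison facts.

\begin{itemize}
\item[(C1)] The map $\log_x=\exp_x^{-1}:M\to T_xM$ is $1$-Lipschitz, and $|\log_xy|=d(x,y)$. Hence $|B(x,r)|\ge\omega_mr^m$, where $\omega_m$ is the volume of the Euclidean unit ball.
\item[(C2)] The function $\frac12d(\cdot,p)^2$ has gradient $-\log_xp$ at $x$, and its Hessian is bounded below by the metric.
\item[(C3)] Geodesics $\gamma_1,\gamma_2:[0,1]\to M$ with the same origin satisfy $d(\gamma_1(t),\gamma_2(t))\le t\,d(\gamma_1(1),\gamma_2(1))$.
\end{itemize}

\begin{prop}\label{criterion}
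Let $k\ge2$ and $D\ge2$, and let $\nu$ be a probability measure with $\nu\le D\mu/|\Sigma|$.
\begin{itemize}
\item[(a)] If $\nu(B(x,s))\le\frac1{2k}$ for some $s>0$ and all $x\in M$, then
$$\sqrt{\lambda_k(\Sigma)}\le Cs^{-1}\log(kD).$$
\item[(b)] If $\nu(B(x,s))\le(s/\ell)^n$ for all $x\in M$ and all $s\le s_1$, and if $k\ge(\ell/s_1)^{2n}$, then
$$\sqrt{\lambda_k(\Sigma)}\le C\ell^{-1}k^{1/n}\log D.$$
\end{itemize}
\end{prop}

The following lemma takes the place of the lemma of Colbois and Maerten \cite{CM} used in \cite{CEG}. Its proof is postponed to Section \ref{seplemma}.

\begin{lemma}\label{separation}
Let $\nu$ be a compactly supported probability measure on $M$ and let $k\ge2$.
\begin{itemize}
\item[(a)] Under the assumption of (a) above, there are $k$ Borel sets of $\nu$-measure at least $k^{-C}$ at mutual distances at least $cs$.
\item[(b)] Under the assumptions of (b) above, there are $2k$ Borel sets of $\nu$-measure at least $c/k$ at mutual distances at least $c\,\ell k^{-1/n}$.
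\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{criterion}]
Suppose that a Borel set $A$ satisfies
\begin{equation}\label{ratio}
0<\mu(A^{\varepsilon/2})\le2^N\mu(A)
\end{equation}
for an integer $N\ge1$. Put $\delta=\varepsilon/(2N)$ and $A^0=A$. There is $0\le i<N$ such that $\mu(A^{(i+1)\delta})\le2\mu(A^{i\delta})$. The function
$$f=\min\big\{1,\,(i+1-d(\cdot,A)/\delta)_+\big\}$$
is $\delta^{-1}$-Lipschitz, equals $1$ on $A^{i\delta}$ and vanishes outside $A^{(i+1)\delta}$. Its Rayleigh quotient on $\Sigma$ is thus at most $2\delta^{-2}$. By the min-max principle, $k$ sets satisfying \eqref{ratio} at mutual distances at least $\varepsilon$ give
$$\lambda_k(\Sigma)\le8N^2/\varepsilon^2.$$

In case (a), the sets of Lemma \ref{separation} have $\mu(A)\ge k^{-C}|\Sigma|/D$, so we can take $\varepsilon=cs$ and $N\le C\log(kD)$. In case (b), take $\varepsilon=c\,\ell k^{-1/n}$. The $2k$ sets $A^{\varepsilon/2}$ are disjoint, so $k$ of them have $\mu$-measure at most $|\Sigma|/k$. Since $\mu(A)\ge c|\Sigma|/(kD)$, these satisfy \eqref{ratio} with $N\le C\log D$.
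\end{proof}

\section{Non-concentration of a boundary}\label{spread}

Two lengths are attached to $\Omega$:
$$L=|\Omega|^{1/m},\qquad R=\frac{|\Omega|}{|\Sigma|},\qquad\text{so that}\quad I=\frac LR.$$
Our main geometric result says that, below the scale $R$, the boundary is at least as spread out as a Euclidean sphere enclosing the same volume.

\begin{prop}\label{frostman}
There is a probability measure $\nu$ on $\Sigma$ such that
$$\nu(B(y,s))\le C(s/L)^n\qquad\text{for all }y\in M\text{ and }0<s\le cR.$$
Moreover, $\nu\le CI\mu/|\Sigma|$.
\end{prop}

For small $k$ we need a density bound which does not involve $I$.

\begin{prop}\label{smallk}
There is $c_*=c_*(n)>0$ with the following property. If $k\ge2$ and $k^3\le c_*I$, then there are an integer $j\ge1$ and a probability measure $\nu\le12j^22^j\mu/|\Sigma|$ such that
$$\nu(B(y,s))\le\frac1{2k}\quad\text{for all }y\in M,\qquad\text{where }s=c\,j^{-2}2^{j/2}R.$$
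\end{prop}

Both proofs combine two tools. The first is Santal\'o's formula (see \cite{Ch2}), which is also the basis of \cite{Cr}. Let $\cL$ be the Liouville measure on the unit tangent bundle, normalized so that each fiber has mass one. It is invariant under the geodesic flow and under $\xi\mapsto-\xi$. For a unit vector $\xi$ based in $\Omega$, let $\tau(\xi)>0$ be the first time at which the geodesic $\gamma_\xi$ meets $\Sigma$, and let $\pi(\xi)=\gamma_\xi(\tau(\xi))$. Santal\'o's formula expresses $\cL$ over $\Omega$ as an integral of arc length along the chords of $\Omega$, each chord being weighted by the cosine of its angle with the normal at its endpoint. In particular,
\begin{equation}\label{santalo}
\cL\{\xi:\tau(\xi)\le t,\ \pi(\xi)\in X\}\le t\,\mu(X)
\end{equation}
for all $t>0$ and all Borel sets $X$.

The second tool is the barycentric simplex of Kleiner \cite{Kl}. We say that a finite set $P\subset M$ \emph{surrounds} $x$ if the convex hull of $\log_xP$ contains $0$. By Carath\'eodory's theorem, $x$ is then surrounded by $m+1$ points of $P$, repetitions being allowed. If $P$ does not surround $x$, there is a unit vector $u\in T_xM$ with
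\begin{equation}\label{halfspace}
\langle u,\log_xp\rangle\le0\qquad\text{for all }p\in P.
\end{equation}

\begin{lemma}\label{simplex}
If $p_0,\dots,p_m$ are at mutual distances at most $t$, the set of points which they surround has volume at most $Ct^m$.
\end{lemma}

\begin{proof}
For $a$ in the standard $m$-simplex, let $x(a)$ be the unique critical point of $f_a=\frac12\sum a_id(\cdot,p_i)^2$. By (C2), the set in question is the image of $a\mapsto x(a)$. Since $f_a(x(a))\le f_a(p_0)\le t^2/2$, the point $x(a)$ is within $t$ of some $p_i$, hence within $2t$ of all of them. The Hessian of $f_{a'}$ is bounded below by the metric, so
$$d(x(a),x(a'))\le|\nabla f_{a'}(x(a))|\le2t\sum|a_i-a_i'|.$$
The set is therefore a $Ct$-Lipschitz image of the $m$-simplex.
\end{proof}

We now study the growth of $V(x,r)=|\Omega\cap B(x,r)|$. For $w>0$ set
$$\rho_w(x)=\min\big\{1,\ \inf\{r:V(x,r)\ge w\}\big\}.$$
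This is a positive $1$-Lipschitz function on $M$. For $r<1$, the conditions $\rho_w(x)\le r$ and $V(x,r)\ge w$ are equivalent. For a Borel set $X\subset\Omega$ put
$$\cM(X)=|\Omega\cap X^1|+\mu(X^1).$$
The next lemma shows that the volume passes from $w$ to $w^{1+1/m}$ within a bounded number of dyadic scales on average, unless the radius $1$ is reached first.

\begin{lemma}\label{growth}
For every $w\ge1$ and $w'=w^{1+1/m}$,
$$\int_X\log\frac{\rho_{w'}}{\rho_w}\le C\cM(X).$$
\end{lemma}

\begin{proof}
Fix $0<s<1/17$ and consider the sets
\begin{align*}
A_s&=\{x\in X:\rho_w(x)\le s,\ \rho_{w'}(x)>17s\},\\
H&=\{x\in X^{1/2}:\rho_w(x)\le s,\ \rho_{w'}(x)>13s\}.
\end{align*}
Let $P$ be a maximal $2s$-separated subset of $H$, so that $H\subset P^{2s}$. The balls $B(p,s)$, $p\in P$, are disjoint, lie in $X^1$, and satisfy $V(p,s)\ge w$. Also $V(p,13s)<w'$. Consequently
$$\#P\le\frac{\cM(X)}w,\qquad\#\big(P\cap B(p,12s)\big)\le\frac{w'}w=w^{1/m}\quad(p\in P).$$
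There are thus at most $\cM(X)$ tuples $(p_0,\dots,p_m)$ in $P$ with mutual distances less than $12s$. Let $Z$ be the set of points $x$ which are surrounded by $P_x=P\cap B(x,6s)$. Lemma \ref{simplex} gives
$$|Z|\le Cs^m\cM(X).$$

Let $F$ be the set of unit vectors $\xi$ based in $A_s$ such that $\gamma_\xi(4s)\notin P^{2s}$. Take $x\in A_s\setminus Z$, and let $u$ be given by \eqref{halfspace} for $P_x$. If $\xi\in T_xM$ is a unit vector with $\langle\xi,u\rangle\ge\frac12$, then (C1) yields
$$d(\gamma_\xi(4s),p)\ge\langle4s\xi-\log_xp,u\rangle\ge2s\qquad(p\in P_x).$$
For $p\in P\setminus P_x$, this distance is at least $6s-4s=2s$ as well. Hence $\xi\in F$, and
$$\cL(F)\ge c\,(|A_s|-|Z|).$$

On the other hand, let $\xi\in F$ and $z=\gamma_\xi(4s)$. We have $z\in X^{1/2}$, $\rho_{w'}(z)>13s$ and $\rho_w(z)\le5s$. Since $z\notin H$, it follows that $\rho_w(z)>s$. Either $z\in\Omega$, or $\tau(\xi)\le4s$ and $\pi(\xi)\in X^1$. By invariance of $\cL$ and \eqref{santalo},
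$$\cL(F)\le\big|\{z\in\Omega\cap X^1:s<\rho_w(z)\le5s\}\big|+4s\,\mu(X^1).$$
Combining these estimates, we obtain
$$|A_s|\le C\big|\{z\in\Omega\cap X^1:s<\rho_w(z)\le5s\}\big|+Cs\,\cM(X).$$
Integrate against $ds/s$ over $(0,1/17)$. The left side gives at least $\int_X\log(\rho_{w'}/\rho_w)-|X|\log17$, and the right side at most $C\cM(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frostman}]
The statement is invariant under scaling, so we assume $R=1$, that is, $|\Sigma|=|\Omega|$.

\step{1} \emph{At a fixed small scale, the density of $\Omega$ is typically at most a small power of its maximal density.} Set
$$\Theta(x)=\max\Big\{2,\ \sup_{r\ge1}\frac{V(x,r)}{r^m}\Big\},\qquad W_i=2^{2^i},\qquad w_i=W_i^{1/(2m)},$$
and partition $\Omega$ into the sets $X_i=\{x\in\Omega:W_i\le\Theta(x)<W_i^2\}$, $i\ge0$. If $d(x,y)\le1$, then $\Theta(x)\le2^m\Theta(y)$. A point therefore lies in at most $C$ of the neighborhoods $X_i^1$, and
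\begin{equation}\label{overlap}
\sum_i\cM(X_i)\le C|\Omega|.
\end{equation}
Choose $N=N(n)$ with $(1+1/m)^N\ge4m$ and apply Lemma \ref{growth} $N$ times on $X_i$, starting from $w=w_i$. The final value of $w$ is at least $W_i^2$, and for this value $\rho_w=1$ on $X_i$. Adding the inequalities gives
$$\sum_i\int_{X_i}\log\frac1{\rho_{w_i}}\le C|\Omega|.$$
By Markov's inequality, there is $c_0=c_0(n)\in(0,1)$ such that the sets
$$X_i'=\{x\in X_i:V(x,c_0)\le w_i\}$$
have total volume at least $\frac34|\Omega|$.

\step{2} \emph{The bound persists at all smaller scales.} Let $s_0\le c_0/2$ be a constant to be chosen. Put $U_i=w_is_0^{-m}$ and $v(x,r)=V(x,r)/r^m$, so that $v(x,s_0)\le U_i$ on $X_i'$. Define
$$G_i=\{x\in X_i':v(x,r)<2U_i\text{ for all }r\le s_0\},\qquad Y_i=X_i'\setminus G_i.$$
For $x\in Y_i$, let $r(x)$ be the largest $r\le s_0$ with $v(x,r)\ge2U_i$. The divergence theorem on $\Omega\cap B(x,r)$, together with (C2), gives $mV\le r\partial_rV+r\mu(B(x,r))$ for almost every $r$. Thus $\partial_rv\ge-r^{-m}\mu(B(x,r))$, and
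$$U_i\le v(x,r(x))-v(x,s_0)\le\int_{r(x)}^{s_0}\mu(B(x,r))\frac{dr}{r^m}.$$
Integrating over $Y_i$, we get
$$U_i|Y_i|\le\int_{X_i^1}\int_0^{s_0}\big|\{x\in Y_i\cap B(y,r):r(x)\le r\}\big|\,\frac{dr}{r^m}\,d\mu(y).$$
If the set in braces contains a point $x$, its volume is at most $V(x,2r)$. Moreover $V(x,2r)\le2U_i(2r)^m$: this follows from the definition of $r(x)$ when $2r\le s_0$, and from $V(x,c_0)\le w_i$ otherwise. Hence $|Y_i|\le2^{m+1}s_0\cM(X_i)$. By \eqref{overlap} we can fix $s_0=s_0(n)$ so that $G=\bigcup G_i$ has volume at least $\frac12|\Omega|$. From the definition of $G_i$,
\begin{equation}\label{regular}
|G_i\cap B(y,r)|\le Cw_ir^m\qquad\text{for all }y\in M,\ r\le s_0/2.
\end{equation}

\step{3} \emph{Projection onto $\Sigma$.} We choose centers of projection by a Calder\'on--Zygmund stopping rule. Fix $i$, and put $\alpha_i=W_i$ if $i\ge1$ and $\alpha_0=\omega_m$. For each $x\in G_i$ there is $t>0$ with $V(x,t)\ge\alpha_it^m$. This follows from the definition of $X_i$ if $i\ge1$, and from (C1) if $i=0$. Let $t(x)$ be the largest such $t$. It is at most
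$$L_i=(|\Omega|/\alpha_i)^{1/m}.$$
Vitali's lemma provides countably many disjoint balls $B(x_j,t_j)$, with $t_j=t(x_j)$, such that the balls $B(x_j,5t_j)$ cover $G_i$. Partition $G_i$ into Borel sets $G_{ij}\subset B(x_j,5t_j)$. For $z\in G_{ij}\setminus\{x_j\}$, let $\Pi(z)$ be the first point of $\Sigma$ beyond $z$ on the geodesic ray from $x_j$ through $z$.

Fix $y\in M$ and $s\le s_0/40$, and put $d_j=\max\{d(x_j,y),t_j\}$. We claim that
\begin{equation}\label{tube}
\big|\{z\in G_{ij}:\Pi(z)\in B(y,s)\}\big|\le Cw_i\,t_j^m\,(s/d_j)^n.
\end{equation}
If $d_j\le2s$, it suffices to apply \eqref{regular} to $B(x_j,5t_j)$. Suppose that $d_j>2s$, and let $z$ belong to the set in \eqref{tube}. Then
$$\frac{d(x_j,z)}{d(x_j,\Pi(z))}\le\frac{10t_j}{d_j}.$$
Indeed, the ratio is at most $1$, which suffices when $d_j=t_j$, and otherwise its denominator is at least $d_j-s>d_j/2$. By (C3), $z$ lies within
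$$\delta=10st_j/d_j\le\min\{5t_j,10s\}$$
of a point of the segment from $x_j$ to $y$, and that point is within $10t_j$ of $x_j$. The set is therefore covered by $Ct_j/\delta$ balls of radius $2\delta$. By \eqref{regular}, its volume is at most $Cw_it_j\delta^n$, which proves \eqref{tube}.

\step{4} \emph{Summation.} Let $t>0$. The disjoint balls $B(x_j,t_j)$ with $d_j\le t$ all lie in $B(x_{j_0},3t)$, where $j_0$ is any one of these indices. Since $3t>t_{j_0}$, we have $V(x_{j_0},3t)<\alpha_i(3t)^m$. It follows that
$$\sum_{d_j\le t}t_j^m\le\min\{(3t)^m,L_i^m\},$$
and, as $m=n+1$,
$$\sum_j\frac{t_j^m}{d_j^n}=n\int_0^\infty\Big(\sum_{d_j\le t}t_j^m\Big)\frac{dt}{t^{m}}\le CL_i.$$
Summing \eqref{tube} over $j$ and then over $i$, we obtain
$$\big|\{z\in G:\Pi(z)\in B(y,s)\}\big|\le Cs^n\sum_iw_iL_i\le CLs^n\sum_iW_i^{-1/(2m)}.$$
The last series converges. Since $|G|\ge L^m/2$, the image $\nu$ under $\Pi$ of the normalized volume of $G$ satisfies $\nu(B(y,s))\le C(s/L)^n$. Finally, $\mu(B(y,s))\sim\omega_ns^n$ as $s\to0$ for $y\in\Sigma$, so differentiation of measures on $\Sigma$ gives $\nu\le CL^{-n}\mu=CI\mu/|\Sigma|$.
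\end{proof}

\begin{proof}[Proof of Proposition \ref{smallk}]
Let $\tau_-(\xi)\le\tau_+(\xi)$ be the two numbers $\tau(\xi)$ and $\tau(-\xi)$. The condition $\tau_+\le3\tau_-$ selects the middle half of each chord, so it defines a set of $\cL$-measure $|\Omega|/2$. By \eqref{santalo}, $\cL\{\tau_-\le R/8\}\le|\Omega|/4$. Since $\sum j^{-2}<2$, there is $j\ge1$ such that, with $T=2^{j-4}R$ and $\theta=1/(8j^2)$, the set
$$E=\{\xi:T<\tau_-(\xi)\le2T,\ \tau_+(\xi)\le6T\}$$
satisfies $\cL(E)\ge\theta|\Omega|$. Let $\nu_0$ be the image under $\pi$ of the normalized restriction of $\cL$ to $E$. By \eqref{santalo},
$$\nu_0\le\frac{6T}{\theta|\Omega|}\,\mu=3j^22^j\frac\mu{|\Sigma|}.$$
Put $s=\eta\,\theta\,2^{-j/2}T$, where $\eta=\eta(n)\le1$ is small. There are two cases.

\medskip\noindent\emph{Case $2^j\ge k$.} Suppose that $\xi,\xi'\in E$ have the same base point and that $\pi(\xi),\pi(\xi')\in B(y,s)$. By (C1),
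$$T|\xi-\xi'|\le|\tau(\xi)\xi-\tau(\xi')\xi'|\le2s.$$
Therefore $\nu_0(B(y,s))\le C\theta^{-1}(s/T)^n\le C\eta2^{-j}\le1/(2k)$, and we take $\nu=\nu_0$.

\medskip\noindent\emph{Case $2^j<k$.} Here $T\le kR$ and $\theta\ge c/k$. Call $y$ heavy if $\nu_0(B(y,s))>1/(8k)$, and let $P$ be a maximal $2s$-separated set of heavy points. Then $\#P\le8k$, and $B(y,s)\subset P^{3s}$ for every heavy $y$. Let $Z$ be the set of points $x$ surrounded by $P_x=P\cap B(x,7T)$. If $c_*$ is small enough, Lemma \ref{simplex} and $k^{2m+2}\le(c_*I)^m$ give
$$|Z|\le Ck^{m+1}T^m\le Ck^{2m+1}I^{-m}|\Omega|\le\tfrac14\theta|\Omega|.$$
Let $E'$ be the set of $\xi\in E$ for which both $\pi(\xi)$ and $\pi(-\xi)$ lie in $P^{3s}$. Take $x\in\Omega\setminus Z$, and let $u$ be given by \eqref{halfspace} for $P_x$. If $\xi\in E'$ is based at $x$, each of the vectors $\pm\tau(\pm\xi)\xi$ is within $3s$ of $\log_xP_x$. Hence $|\langle\xi,u\rangle|\le3s/T$. Such directions have measure at most $Cs/T\le\theta/4$, and so
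$$\cL(E')\le\tfrac12\theta|\Omega|\le\tfrac12\cL(E).$$
As $E$ is invariant under $\xi\mapsto-\xi$, this implies $\nu_0(M\setminus P^{3s})\ge\frac14$. The normalized restriction $\nu\le4\nu_0$ of $\nu_0$ to $M\setminus P^{3s}$ has the required properties.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp} and consequences}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J=2+I$. Since $I=L/R$, we have to prove that
\begin{equation}\label{goal}
\sqrt{\lambda_k(\Sigma)}\le C\Big(\frac{\log k}R+\frac{k^{1/n}\log J}L\Big).
\end{equation}
Proposition \ref{frostman} provides a probability measure $\nu\le CJ\mu/|\Sigma|$ such that $\nu(B(y,s))\le(s/\ell)^n$ for $s\le s_1$, where $\ell=cL$ and $s_1=cR$. We distinguish three ranges of $k$.

\medskip\noindent\emph{Case $k^3\le c_*I$.} Propositions \ref{smallk} and \ref{criterion}(a) give, for some $j\ge1$,
$$\sqrt{\lambda_k(\Sigma)}\le C\,\frac{j^2(j+\log k)}{2^{j/2}R}\le C\,\frac{\log k}R.$$

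\noindent\emph{Case $k\ge(\ell/s_1)^{2n}$.} Proposition \ref{criterion}(b) applied to $\nu$ gives
$$\sqrt{\lambda_k(\Sigma)}\le CL^{-1}k^{1/n}\log J.$$

\noindent\emph{Remaining case.} Now $I\le Ck^3$ and $k\le CI^{2n}$, so $\log k$ and $\log J$ are comparable. Proposition \ref{criterion}(a) applied to $\nu$, with $s=\min\{s_1,\ell(2k)^{-1/n}\}$, gives
$$\sqrt{\lambda_k(\Sigma)}\le C\Big(\frac1R+\frac{k^{1/n}}L\Big)\log(kJ),$$
and \eqref{goal} follows.
\end{proof}

The examples rest on the fact that a ball of fixed radius in a Cartan--Hadamard manifold can contain any number of disjoint Euclidean unit balls. We join these along an expander graph, which is a familiar source of manifolds with a large spectral gap.

\begin{proof}[Proof of Theorem \ref{sharp}]
As before, $c$ and $C$ depend only on $n$. We write $\asymp$ for equality up to such constants.

\step{1} \emph{The ambient manifold.} Let $r_N=100^N$. Choose a smooth function $\phi$ on $[0,\infty)$ with $0\le\phi''\le1$, $\phi(r)=r$ on $[0,10r_1]$, and $\phi'=N$ on $[r_N,10r_N]$ for every $N\ge1$. Then
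$$M=\big(\R^2,\ dr^2+\phi(r)^2d\vartheta^2\big)\times\R^{n-1}$$
is a Cartan--Hadamard manifold with sectional curvature in $[-1,0]$. The annulus $r_N<r<10r_N$ of the first factor is an $N$-fold Riemannian covering of a Euclidean annulus of width $9r_N$.

Fix an even $N\ge4$ and divide all lengths by $r_N$, which does not affect the quantities in the theorem. Then $M$ contains $N$ disjoint Euclidean balls of radius $4$ whose centers are at mutual distances at most $20$. Let $S_1,\dots,S_N$ be the concentric unit spheres.

\step{2} \emph{The domain.} There is a $3$-regular graph on $\{1,\dots,N\}$ such that
\begin{equation}\label{expander}
\sum_i(a_i-\bar a)^2\le C\sum_{\text{edges }ij}(a_i-a_j)^2
\end{equation}
for all real numbers $a_i$ with mean $\bar a$, the constant being independent of $N$ (see \cite{Bo,HLW}). On each $S_i$ choose three disjoint closed caps of radius $\frac12$, one for each edge at $i$. For each edge, join the centers of its two caps by a smooth embedded arc of length at most $C$, which is radial in the two concentric balls of radius $3$ and avoids the other such balls. Going around a ball multiplies lengths by at most $\pi/2$, so this is possible. Since $\dim M\ge3$, the arcs can be made pairwise disjoint.

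Thicken the arcs to thin disjoint tubes, and widen each tube like a funnel in the two shells between the radii $2$ and $1$ until its ends fill the caps. With $\mathbb D$ the closed unit $n$-disc, we obtain for each edge an embedding $\Psi:[0,1]\times\mathbb D\to M$ whose two ends parametrize the caps by rescaled normal coordinates. The images are disjoint. The curves $\Psi(\cdot,z)$ are radial near their ends, meet the spheres only at these ends, and have lengths in $[1,C]$.

Let $\delta>0$ and define $\varrho$ by $\varrho^{n-1}=\delta^n$, so that $\varrho/\delta\to0$ with $\delta$. Let $\Omega$ be the union of the $N$ unit balls and of the $\varrho$-neighborhoods of all the curves $\Psi(\cdot,z)$ with $z\in\delta\mathbb Z^n$, $|z|\le\frac12$. Take $\delta$ small, depending on $N$ and on the maps $\Psi$. These neighborhoods are then disjoint, and $\Sigma$ consists of the spheres $S_i$, perforated by holes of radius $\varrho$ with $c\delta$-separated centers, together with tubes. Each tube is $2$-bi-Lipschitz to a straight cylinder of radius $\varrho$ and length in $[1,C]$. The right-angled corners can be rounded off by a $C$-bi-Lipschitz change of $\Sigma$, so we may ignore them.

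The tubes of one edge have total cross-section $\asymp\delta^{-n}\varrho^{n-1}=1$. Hence
\begin{equation}\label{sizes}
|\Omega|\asymp N,\qquad|\Sigma|\asymp N,\qquad I(\Omega)\asymp N^{1/m}.
\end{equation}

\step{3} \emph{The spectral gap.} Let $f\in H^1(\Sigma)$. Denote by $e_i$ its Dirichlet energy on the perforated sphere $S_i$, and by $e_{ij}$ its energy on the tubes of the edge $ij$. Extend $f$ into each hole from the surrounding annulus of radii $\varrho$ and $2\varrho$. This annulus is connected because $n\ge2$, so by scaling the extension multiplies the energy by at most $C$. We obtain $f_i\in H^1(S_i)$, with mean $a_i$, such that
\begin{equation}\label{poincare}
\int_{S_i}\big((f_i-a_i)^2+|\nabla f_i|^2\big)\le Ce_i.
\end{equation}
Let $K_r\subset S_i$ be the cap of radius $r$ concentric with a hole. For any function $g\in W^{1,1}(S_i)$, integration along radii gives
$$\int_{\partial K_\varrho}|g|\le C\frac{\varrho^{n-1}}{\delta^n}\int_{K_{c\delta}}|g|+C\int_{K_{c\delta}}|\nabla g|.$$
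We take $g=(f_i-a_i)^2$ and sum over the holes, whose caps $K_{c\delta}$ are disjoint. By \eqref{poincare}, the integral of $(f-a_i)^2$ over the boundaries of all the holes of $S_i$ is at most $Ce_i$. Integrating along the tubes of an edge $ij$, which have bounded length and total cross-section $\asymp1$, we deduce
$$(a_i-a_j)^2+\int_{\text{tubes of }ij}(f-a_i)^2\le C(e_i+e_j+e_{ij}).$$
Together with \eqref{expander} and \eqref{poincare}, this yields $\int_\Sigma(f-\bar a)^2\le C\int_\Sigma|\nabla f|^2$. Thus $\lambda_2(\Sigma)\ge c$, and by \eqref{sizes},
\begin{equation}\label{lower}
\lambda_2(\Sigma)|\Omega|^{2/m}\ge c\,I(\Omega)^2.
\end{equation}

\step{4} \emph{Conclusion.} For every large $T$ we can choose $N$ so that $cT\le I(\Omega)\le T$. If $T^2\ge k^{2/n}$, the theorem follows from \eqref{lower}. If $T^2<k^{2/n}$, we take instead a round ball in a flat region of $M$, for which $\lambda_k(\Sigma)|\Omega|^{2/m}\ge ck^{2/n}$.
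\end{proof}

\begin{proof}[Proof of Corollaries \ref{corchavel} and \ref{corq}]
We have $|\Sigma|^{2/n}=I^{2/n}|\Omega|^{2/m}$ and $\log^2k\le Ck^{2/n}$. Since $I\ge c$ by \cite{Cr}, we also have $\log^2(2+I)\le CI\le CI^2$. Corollary \ref{corchavel} now follows from \eqref{maineq}.

Without its first term, \eqref{ceg} becomes
$$\lambda_k(\Sigma)|\Omega|^{2/m}\le B_nIk^{2/n}.$$
If $k\ge I^{n/2}\log^n(2+I)$, then $I\log^2k\le Ck^{2/n}$, and this inequality is a consequence of \eqref{maineq}. On the other hand, it is violated by the domains in \eqref{lower} as soon as $I\to\infty$ and $2\le k=o(I^{n/2})$, whatever the constant $B_n$. All these domains lie in the same manifold.
\end{proof}

\section{Proof of Lemma \ref{separation}}\label{seplemma}

We cut the measure repeatedly, in the manner of the separator method of Lipton and Tarjan \cite{LT}. Each cut uses a normal coordinate at a center of mass, as in Chavel's proof of \eqref{chavel}, but the center is chosen anew for every piece. Let $\beta=1/(8m)$.

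\begin{lemma}\label{cut}
Let $A$ be a Borel set with $\nu(A)=w>0$, and suppose that $\nu(A\cap B(x,r))\le w/2$ for all $x\in M$. For every $0<\varepsilon\le\beta r$ there are Borel sets $A_+,A_-\subset A$ such that
$$d(A_+,A_-)\ge\varepsilon,\qquad\nu(A_\pm)\ge\beta w,\qquad\nu\big(A\setminus(A_+\cup A_-)\big)\le\frac{\varepsilon w}{\beta r}.$$
\end{lemma}

\begin{proof}
Let $\psi(t)=\int_0^t\min\{t'/r,1\}\,dt'$. The function $x\mapsto\int_A\psi(d(x,y))\,d\nu(y)$ is proper and $C^1$. At a minimum point $p$,
$$\int_AU\,d\nu=0,\qquad\text{where}\quad U(y)=\frac{\log_py}{\max\{r,d(p,y)\}}.$$
We have $|U|\le1$, with equality outside $B(p,r)$, so $\int_A|U|^2d\nu\ge w/2$. For some unit vector $\zeta\in T_pM$, the function $u=\langle U,\zeta\rangle$ therefore satisfies
$$\int_A|u|\,d\nu\ge\int_Au^2\,d\nu\ge\frac w{2m}=4\beta w.$$
Since $u$ has mean zero, its positive and negative parts both have integral at least $2\beta w$. As $|u|\le1$, each of the sets $A\cap\{\pm u\ge\beta\}$ has measure at least $\beta w$.

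The function $f=\langle\log_p(\cdot),\zeta\rangle$ is $1$-Lipschitz by (C1), and $\pm f\ge\beta r$ wherever $\pm u\ge\beta$. The interval $[-\beta r,\beta r]$ contains at least $\beta r/\varepsilon$ disjoint open intervals of length $\varepsilon$. One of them, say $(t,t+\varepsilon)$, has a preimage in $A$ of measure at most $\varepsilon w/(\beta r)$. We take $A_-=A\cap\{f\le t\}$ and $A_+=A\cap\{f\ge t+\varepsilon\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{separation}]
(a) We treat heavy balls separately, following an idea of \cite{CEG}. Put $r=s/4$, $q=\lceil\log_2k\rceil$ and $\kappa=\beta^q/4\ge k^{-C}$. Let $P$ be a maximal $3r$-separated set of points $x$ with $\nu(B(x,r))\ge\kappa$. If $\#P\ge k$, the balls $B(x,r)$, $x\in P$, provide the required sets.

Otherwise $Y=M\setminus P^{4r}$ has measure at least $\frac12$. By maximality of $P$, every ball of radius $r$ which meets $Y$ has measure less than $\kappa$. Lemma \ref{cut}, with $\varepsilon=\beta r$, thus applies to every Borel subset of $Y$ of measure at least $2\kappa$. Starting from $Y$ and cutting all the pieces $q$ times, we obtain $2^q\ge k$ sets of measure at least $\beta^q/2$ at mutual distances at least $\beta r$.

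\medskip
(b) A set of measure $w$ satisfies the hypothesis of Lemma \ref{cut} with
$$r=r(w)=\min\{s_1,\ \ell(w/2)^{1/n}\}.$$
Consider any sequence $1\ge w_0>w_1>\dots>w_q>1/(4k)$ with $w_{i+1}\le(1-\beta)w_i$. It has at most $C\log k$ terms. Summing a geometric series and using $\ell/s_1\le k^{1/(2n)}$, we find
\begin{equation}\label{chain}
\sum_i\frac1{r(w_i)}\le C\frac{\log k}{s_1}+C\frac{k^{1/n}}\ell\le C_1\frac{k^{1/n}}\ell,
\end{equation}
with $C_1=C_1(n)$. Set $\varepsilon=\beta\ell k^{-1/n}/(2C_1)$. By \eqref{chain} for a sequence with one term, $\varepsilon\le\beta r(w)$ whenever $w>1/(4k)$.

Starting from $M$, apply Lemma \ref{cut} with this $\varepsilon$ to every piece of measure greater than $1/(4k)$. Each new piece has between $\beta$ and $1-\beta$ times the measure of its parent, so the process stops. The final pieces have measures in $[\beta/(4k),1/(4k)]$ and are at mutual distances at least $\varepsilon$. The pieces which are cut and contain a given point form a chain to which \eqref{chain} applies. The total measure discarded is therefore at most
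$$\sum_{A\text{ cut}}\frac{\varepsilon\,\nu(A)}{\beta\,r(\nu(A))}=\frac\varepsilon\beta\int_M\ \sum_{A\text{ cut},\,A\ni x}\frac1{r(\nu(A))}\,d\nu(x)\le\frac12.$$
Hence there are at least $2k$ final pieces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} B. Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988), 241--244.

\bibitem{Ch} I. Chavel, \emph{On A. Hurwitz' method in isoperimetric inequalities}, Proc. Amer. Math. Soc. 71 (1978), 275--279.

\bibitem{Ch2} I. Chavel, \emph{Riemannian geometry: a modern introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CGao} H. Chen and Y. Gao, \emph{Extrinsic upper bounds for the harmonic mean of eigenvalues in curved manifolds}, arXiv:2608.26723.

\bibitem{CGui} H. Chen and X. Gui, \emph{Reilly-type inequalities for submanifolds in Cartan--Hadamard manifolds}, arXiv:2206.11164.

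\bibitem{CDE} B. Colbois, E. B. Dryden and A. El Soufi, \emph{Bounding the eigenvalues of the Laplace--Beltrami operator on compact submanifolds}, Bull. Lond. Math. Soc. 42 (2010), 96--108.

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard, \emph{Isoperimetric control of the spectrum of a compact hypersurface}, J. Reine Angew. Math. 683 (2013); arXiv:1007.0826.

\bibitem{CM} B. Colbois and D. Maerten, \emph{Eigenvalues estimate for the Neumann problem of a bounded domain}, J. Geom. Anal. 18 (2008), 1022--1032.

\bibitem{Cr} C. B. Croke, \emph{A sharp four dimensional isoperimetric inequality}, Comment. Math. Helv. 59 (1984), 187--192.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surv. Differ. Geom. IX, International Press, 2004, 147--217.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

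\bibitem{Kl} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{Kok} G. Kokarev, \emph{Berger inequality for Riemannian manifolds with an upper sectional curvature bound}, arXiv:1910.06647.

\bibitem{Kor} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993), 73--93.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980), 615--627.

\bibitem{Pe} L. P\'etiard, \emph{Counter-example to a Kr\"oger type spectral inequality}, arXiv:1706.09189.

\bibitem{Re} R. C. Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. 52 (1977), 525--533.

\end{thebibliography}

\end{document}
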